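# A short proof of the magnetic Weyl law for the Pauli operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balinsky, Evans and Lewis proved the semiclassical formula for the number and all Riesz means of the negative eigenvalues of the Pauli operator with a continuous magnetic field of strength $\mu=O(1/h)$. We give a short proof under weaker hypotheses. Its only spectral inputs, besides the variational principle, are Landau's density of states on $\mathbb R^3$ and the Cwikel–Lieb–Rozenblum (CLR) inequality. The same argument, with explicit trial functions added, makes the formula uniform in $\mu\ge0$ for fields of constant direction.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be open, let $a\in L^2_{\rm loc}(\Omega;\mathbb R^3)$, and assume that $B=\operatorname{curl}a$ is continuous on $\Omega$. For $h>0$, $\mu\ge0$ and a real potential $V$, put
$$D=\sigma\cdot(-ih\nabla-\mu a),\qquad q_V(u)=\|Du\|^2+\int V|u|^2 .$$
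For open $G\subset\Omega$, let $N(V,G)$ be the index of $q_V$ on $C_c^\infty(G;\mathbb C^2)$, that is, the supremum of the dimensions of subspaces on which $q_V$ is negative definite. Put
$$M_0=N,\qquad M_\gamma(V,G)=\gamma\int_0^\infty t^{\gamma-1}N(V+t,G)\,dt\quad(\gamma>0).$$
By the variational principle, these are the number and the Riesz means $\sum_n|\lambda_n|^\gamma$ of the negative eigenvalues of the Dirichlet Pauli operator $D^2+V$ on $G$.

With $v_-=\max(-v,0)$, the magnetic Weyl density is
$$m_\gamma(b,v)=c_\gamma\, b\sum_{j\in\mathbb Z}(2|j|b+v)_-^{\gamma+1/2},\qquad c_\gamma=\frac1{4\pi^2}\int_0^1\frac{t^\gamma\,dt}{\sqrt{1-t}} .$$
It extends continuously to $b=0$ by $m_\gamma(0,v)=c_\gamma v_-^{\gamma+3/2}/(\gamma+\frac32)$.

**Theorem 1.** *Let $\gamma\ge0$ and $W\in L^{3/2}_{\rm loc}(\Omega)$. Suppose that*
$$(W-\varepsilon|B|)_-\in L^{\gamma+3/2}(\Omega)\quad\text{for some }\varepsilon\in(0,1].$$
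*Then, as $h\to0$,*
$$\frac1{1+\mu h}\Big(h^3M_\gamma(W,\Omega)-\int_\Omega m_\gamma(\mu h|B|,W)\,dx\Big)\to0 \tag{1}$$

*(a) uniformly for $\mu h$ in any bounded set;*

*(b) uniformly for all $\mu\ge0$, if $B=(0,0,B_3)$.*

### Previous results

For $\gamma=1$, formula (1) is due to Lieb, Solovej and Yngvason [LSY] for constant fields, and to Erdős and Solovej [ES] for variable fields. Sobolev [So] proved it for $\gamma\ge1$ in regime (a) and for $\gamma>1/2$ in regime (b).

The main theorem of Balinsky, Evans and Lewis [BEL, Theorem 1] gives (a) for every $\gamma\ge0$ when $W,|B|\in L^{\gamma+3/2}(\Omega)$. Their Theorem 6 addresses (b), for $\gamma\le1/2$ only with a shifted potential $W+\lambda$, $\lambda>0$.

I know of no later proof of these results. Elton [E] treats a planar analogue by the same method of small cubes. Frank [F] gives a coherent-state proof of Weyl's law for magnetic Schrödinger operators with bounded $\mu$, where Landau levels do not appear.

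### What is new

Theorem 1(a) contains [BEL, Theorem 1] in full. If $B$ is bounded and $W_-\in L^\infty\cap L^r$ for some $r<\infty$, then $W+\lambda$ satisfies our hypothesis: take $\varepsilon\|B\|_\infty\le\lambda/2$. So Theorem 1 also gives [BEL, Theorem 2], and [BEL, Theorem 6] for bounded fields and $W\in L^{3/2}_{\rm loc}$. Part (b) needs no shift when $W,|B|\in L^{\gamma+3/2}(\Omega)$.

The main contribution is the proof.

* **Regime (a).** The proof in [BEL] uses Colin de Verdière's two-sided eigenvalue counts in Dirichlet cubes [CdV], estimates in boundary layers around the cubes, Sobolev's continuity estimates for the Weyl coefficient, and fourfold iterated limits. We replace all of these by Lemma 2. It needs no eigenvalue count in a cube and no boundary layer, and both of its bounds come from one identity with one error parameter.
* **Regime (b).** The proof in [BEL] also uses Pauli operators on tori with integer flux, the Dubrovin–Novikov theorem, a Rozenblum–Solomyak estimate and Shen's inequality. We use none of these for Theorem 1. The upper bound is Lemma 2 again, and the lower bound uses polynomials as trial functions.

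For unbounded fields, [BEL, Theorem 6] is false as printed. The appendix gives a counterexample and proves a corrected statement. The Dirac analogues in [BEL] are not treated here.

The underlying ideas are classical. Lemma 2 is a form of the coherent-state method of Berezin and Lieb; compare [LSY, ES, F]. The approximation by means of CLR goes back to Birman, Solomyak and Rozenblum. Discarding part of the kinetic energy comes from [LLS] and is also used in [BEL]. The trial functions are Aharonov–Casher zero modes [AC], which Elton [E] localized to discs for Hölder continuous fields.

## 2. Standard facts

The index of a form is monotone and subadditive, and it does not increase under composition with a linear map. By mollification, we may use bounded, compactly supported $H^1$ spinors as test functions. This class is invariant under gauge factors $e^{i\varphi}$ with real $\varphi\in H^1_{\rm loc}$.

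Comparing the sum defining $m_0$ with an integral, and evaluating a beta integral, gives
$$0\le m_0(b,v)-c_0\,b\,v_-^{1/2}\le m_0(0,v),\qquad m_\gamma(b,v)=\gamma\int_0^\infty t^{\gamma-1}m_0(b,v+t)\,dt. \tag{2}$$

Write $D_A=\sigma\cdot(-i\nabla-A)$, and let $N_A$ be the corresponding counting function.

**Landau's formula** (see [LSY]). Let $A$ be linear with $|\operatorname{curl}A|=b$. For $b>0$, the operator $D_A^2$ on $\mathbb R^3$ has energies $2|j|b+p^2$, $j\in\mathbb Z$, $p\in\mathbb R$, with $b\,dp/4\pi^2$ states per unit volume for each $j$. Thus, for scalar $g\in L^2\cap L^\infty$,
$$\operatorname{tr}\big[g\,(D_A^2+v)_-^\gamma\,\bar g\big]=m_\gamma(b,v)\int|g|^2 . \tag{3}$$
This also holds for $b=0$. For $\gamma=0$ the middle factor means the negative spectral projection.

**The CLR inequality** [AHS, Theorem 2.15]. For $A\in L^2_{\rm loc}$, the index of $\|(-i\nabla-A)u\|^2+\int V|u|^2$ is at most $C\int V_-^{3/2}$, with $C$ absolute. Since $D_A^2=(-i\nabla-A)^2-\sigma\cdot\operatorname{curl}A$ as forms,
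$$N_A(V,G)\le C\int_G(V-|\operatorname{curl}A|)_-^{3/2}. \tag{4}$$

**Scaling.** Put $\beta=\mu h$. For a positive diagonal matrix $T$, write $V_T(z)=V(Tz)$ and $G_T=T^{-1}G$. Given $0<\theta\le1$, take $T=\sqrt\theta\,h\,\mathrm{Id}$ and $A=(\mu/h)\,Ta_T$. The substitution $x=Tz$ turns $\sqrt\theta D$ into $D_A$. Hence
$$\operatorname{curl}A=\theta\beta B_T,\qquad N(V,G)\le N_A(V_T,G_T),\quad\text{with equality if }\theta=1. \tag{5}$$

## 3. Slowly varying fields

Call an open set $\omega\Subset\Omega$ *admissible* if $|\partial\omega|=0$. Every compact subset of $\Omega$ lies in an admissible set, for instance a finite union of balls.

**Lemma 2.** *Let $\omega$ be admissible and $V\in C(\Omega)$. Consider a sequence of triples $(T,\tau,A)$, where $T$ is positive diagonal with $\|T\|\to0$, the numbers $\tau\ge0$ are bounded, and $A\in L^2_{\rm loc}(\Omega_T)$ satisfies $\operatorname{curl}A=\tau B_T$. Then*
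$$\det T\cdot N_A(V_T,\omega_T)-\int_\omega m_0(\tau|B|,V)\,dx\to0 .$$

*Proof.* Let $H=D_A^2+V_T$ with Dirichlet conditions on $\omega_T$. By (4), its negative spectrum consists of finitely many eigenvalues. We first compute $\operatorname{tr}H_-$.

Let $\varpi$ be a common modulus of continuity of $B$ and $V$ near $\bar\omega$. Let $L\to\infty$ along the sequence, so slowly that
$$L\|T\|\to0,\qquad \delta:=L^{-1}+L\,\varpi(L\|T\|)\to0 .$$
Fix a real smooth $g$, compactly supported in the open unit ball, with $\sum_{k\in\mathbb Z^3}g(z-k)^2=1$. Put $g_k(z)=g(z/L-k)$. Then $\sum g_k^2=1$ and $\int g_k^2=L^3$. The function $g_k$ is supported in the open ball $S_k$ of radius $L$ about $Lk$, and each point lies in at most eight of these balls.

We consider only those $k$ for which $S_k$ meets $\omega_T$. Eventually all these balls are relatively compact in $\Omega_T$. Put
$$x_k=LTk,\qquad b_k=\tau|B(x_k)|,\qquad v_k=V(x_k).$$
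Let $A_k$ be a linear potential with constant field $\tau B(x_k)$, and let $D_k=D_{A_k}$ on $\mathbb R^3$.

*The identity.* On $S_k$ we have $|V_T-v_k|\le\delta$, and the field $Y=\operatorname{curl}(A-A_k)$ satisfies $|Y|\le C\delta/L$. The Poincaré gauge
$$\rho_k(Lk+y)=\int_0^1 s\,Y(Lk+sy)\times y\,ds$$
has curl $Y$ (mollify to justify the usual computation), and $|\rho_k|\le C\delta$. A curl-free $L^2$ field on a ball is a gradient, so $A=A_k+\rho_k+\nabla\varphi_k$ with real $\varphi_k\in H^1(S_k)$.

Put $J_k=e^{i\varphi_k}g_k$. The product rule gives
$$D_AJ_k=J_kD_k+R_k,\qquad |R_k|\le C\delta\,\mathbf 1_{S_k}, \tag{6}$$
where $R_k$ is multiplication by the matrix $e^{i\varphi_k}\sigma\cdot(-i\nabla g_k-g_k\rho_k)$. In adjoint form, $D_k\bar J_k=\bar J_kD_A-R_k^*$.

These identities hold on test functions and extend by closure. Thus $\bar J_k$ maps the form domain of $H$ into that of $D_k^2$, and $J_k$ maps in the opposite direction when $S_k\subset\omega_T$.

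*Upper bound.* Let $u$ be a normalized eigenfunction of $H$ with negative eigenvalue, so that $\|D_Au\|\le C$. The adjoint form of (6) and the triangle inequality in $\bigoplus_kL^2$ give
$$\sum_k\|D_k\bar J_ku\|^2\le(\|D_Au\|+C\delta)^2\le\|D_Au\|^2+C\delta .$$
Since $\sum_k\|\bar J_ku\|^2=1$, it follows that
$$\langle u,Hu\rangle\ge\sum_k\langle\bar J_ku,(D_k^2+v_k-C\delta)\bar J_ku\rangle\ge-\sum_k\langle u,J_k(D_k^2+v_k-C\delta)_-\bar J_ku\rangle .$$
Sum over an orthonormal eigenbasis of the negative spectral subspace and use (3):
$$\operatorname{tr}H_-\le L^3\sum_k m_1(b_k,v_k-C\delta). \tag{7}$$

*Lower bound.* Let $E_k$ be the negative spectral projection of $D_k^2+v_k$. Put $\Gamma=\sum'J_kE_k\bar J_k$, where the prime restricts the sum to $S_k\subset\omega_T$. Then $0\le\Gamma\le\sum g_k^2=1$, so $-\operatorname{tr}H_-\le\operatorname{tr}H\Gamma$, the latter in the form sense.

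By (3), the Hilbert–Schmidt norms $\|J_kD_kE_k\|_2$ and $\|\mathbf 1_{S_k}E_k\|_2$ are $O(L^{3/2})$. Hence (6) gives
$$\begin{aligned}\operatorname{tr}H\Gamma&\le\sum\nolimits'\big(\|D_AJ_kE_k\|_2^2+(v_k+\delta)\|J_kE_k\|_2^2\big)\\&\le\sum\nolimits'\big(\operatorname{tr}[J_k(D_k^2+v_k)E_k\bar J_k]+C\delta L^3\big).\end{aligned}$$
By (3) again,
$$\operatorname{tr}H_-\ge L^3\sum\nolimits'\big(m_1(b_k,v_k)-C\delta\big). \tag{8}$$

*Conclusion.* The points $x_k$ lie on a lattice with mesh $L\|T\|\to0$ and cell volume $L^3\det T$. Multiplied by $\det T$, the right sides of (7) and (8) are Riemann sums for the same integral, up to $o(1)$. Since $|\partial\omega|=0$,
$$\det T\cdot\operatorname{tr}H_-=\int_\omega m_1(\tau|B|,V)\,dx+o(1).$$
The same holds with $V\pm s$ in place of $V$, for fixed $s>0$. Moreover,
$$\operatorname{tr}H_--\operatorname{tr}(H+s)_-\le sN_A(V_T,\omega_T)\le\operatorname{tr}(H-s)_--\operatorname{tr}H_- .$$
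By (2), $\det T\cdot N_A(V_T,\omega_T)$ therefore lies between the two integrals $\int_\omega m_0(\tau|B|,V\pm s)$, up to $o(1)$. Let $s\to0$ and use the uniform continuity of $m_0$ on compact sets. ∎

## 4. Proof of Theorem 1(a)

It suffices to prove (1) along every sequence $(h,\mu)$ for which $h\to0$ and $\beta=\mu h$ has a limit. In part (a) this limit is finite. Put
$$\kappa=\frac{h^3}{1+\beta},\qquad f(x,v)=\lim\frac{m_0(\beta|B(x)|,v)}{1+\beta},\qquad I(V,G)=\int_Gf(x,V(x))\,dx .$$
The function $f$ is continuous in $v$, and by (2),
$$\frac{m_0(\beta|B|,v)}{1+\beta}\le C_\varepsilon\,(v-\varepsilon|B|)_-^{3/2}. \tag{9}$$
In particular, $I(\cdot,\omega)$ is continuous on $L^{3/2}(\omega)$ for admissible $\omega$.

We need only two properties of $N$.

**(L)** $\ \kappa N(V,\omega)\to I(V,\omega)$ for $V\in C(\Omega)$ and admissible $\omega$.

**(C)** $\ \kappa N(V,G)\le C_\varepsilon\int_G(V-\varepsilon|B|)_-^{3/2}$ for open $G\subset\Omega$, $V\in L^{3/2}_{\rm loc}(G)$ and $0<\varepsilon\le1$.

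Property (L) is Lemma 2 combined with (5) for $\theta=1$. Property (C) follows from (4) and (5) with $\theta=\varepsilon/(1+\beta)$, because $\beta$ is bounded.

**Step 1: (L) holds for every $V\in L^{3/2}(\omega)$.** Let $\bar b=\sup_\omega|B|$ and $0<\eta<1$. Choose $U\in C(\Omega)$ with $\|V-U\|_{L^{3/2}(\omega)}\le\eta^2$. Put
$$U'=\frac{U-\eta\bar b}{1-\eta},\qquad U''=\frac{U+\eta\bar b}{1+\eta}.$$
Then
$$q_V=(1-\eta)\,q_{U'}+\eta\, q_{\bar b+(V-U)/\eta},\qquad (1+\eta)\,q_{U''}=q_V+\eta\, q_{\bar b+(U-V)/\eta}.$$
By (C) with $\varepsilon=1$, the last form in each identity has index at most $C\eta^{3/2}/\kappa$ on $\omega$. Subadditivity gives
$$\kappa N(U'',\omega)-C\eta^{3/2}\le\kappa N(V,\omega)\le\kappa N(U',\omega)+C\eta^{3/2}.$$
Apply (L) to both sides. Then let $\eta\to0$, so that $U',U''\to V$ in $L^{3/2}(\omega)$.

**Step 2: the case $\gamma=0$.** Put $F=(W-\varepsilon|B|)_-$. Given a compact $K\subset\Omega$, choose an admissible $\omega\supset K$. Choose real smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_c^\infty(\omega)$ and $\chi_2=0$ near $K$. The product rule gives
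$$q_W(u)=q_W(\chi_1u)+q_W(\chi_2u)-h^2\int\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)|u|^2 .$$
So, for fixed $s>0$ and small $h$,
$$N(W,\omega)\le N(W,\Omega)\le N(W-s,\omega)+N(W-s\mathbf 1_\omega,\Omega\setminus K). \tag{10}$$
Apply Step 1 and (C), and let $s\to0$:
$$I(W,K)\le\liminf\kappa N(W,\Omega)\le\limsup\kappa N(W,\Omega)\le I(W,\Omega)+C_\varepsilon\int_{\Omega\setminus K}F^{3/2}.$$
Letting $K$ exhaust $\Omega$ gives $\kappa N(W,\Omega)\to I(W,\Omega)$. By (9) and dominated convergence, this is (1).

**Step 3: the case $\gamma>0$.** For $t>0$ we have $(W+t-\varepsilon|B|)_-=(F-t)_+\in L^{3/2}(\Omega)$. By Step 2,
$$\kappa N(W+t,\Omega)-\frac1{1+\beta}\int_\Omega m_0(\beta|B|,W+t)\,dx\to0 .$$
By (C) and (9), both terms are at most $C_\varepsilon\int(F-t)_+^{3/2}$. The integral of this bound against $\gamma t^{\gamma-1}dt$ is a constant times $\int F^{\gamma+3/2}<\infty$. Dominated convergence and (2) give (1). ∎

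This completes the proof of the main theorem of [BEL].

## 5. Proof of Theorem 1(b)

Only sequences with $\beta\to\infty$ remain. For these, (2) gives $f(x,v)=c_0|B(x)|v_-^{1/2}$, where $c_0=1/2\pi^2$. Steps 1–3 apply unchanged once (C) and (L) are checked.

**Property (C) and the upper bound in (L).** Put $\Pi=-ih\nabla-\mu a$ and $D_\perp=\sigma_1\Pi_1+\sigma_2\Pi_2$. Since $B_1=B_2=0$, there is no cross term in
$$\|(\sqrt\theta D_\perp+\sigma_3\Pi_3)u\|^2=\theta\|D_\perp u\|^2+\|\Pi_3u\|^2. \tag{11}$$
For $0<\theta\le1$ this is at most $\|Du\|^2$. Hence (5) also holds for
$$T=h\operatorname{diag}(\sqrt\theta,\sqrt\theta,1),\qquad A=(\mu/h)\,Ta_T,$$
and now $\det T=\theta h^3$.

The choice $\theta=\varepsilon/(1+\beta)$ gives $\det T=\varepsilon\kappa$, so (4) yields (C).

Next fix $\tau>0$ and take $\theta=\tau/\beta$. Then $\kappa/\det T\to1/\tau$, so Lemma 2 and (2) give
$$\limsup\kappa N(V,\omega)\le\frac1\tau\int_\omega m_0(\tau|B|,V)\le I(V,\omega)+\frac1\tau\int_\omega m_0(0,V).$$
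Let $\tau\to\infty$.

**The lower bound in (L).** Fix $0<d<1/4$ and put $\alpha=1-2d$. Take a point of $\omega$ at which $b=|B|>0$ and $v=-V>0$. After a rigid motion, we may assume that it is the origin and that $B_3(0)=b$.

Write $\zeta=x_1+ix_2$ and $Z=\{|\zeta|\le r,\ |x_3|\le r\}$. For all sufficiently small $r$ we have $Z\subset\omega$ and
$$|B_3-b|\le bd^2/8,\qquad V\le-\alpha v,\qquad \alpha|B|V_-^{1/2}\le b\sqrt v\qquad\text{on }Z. \tag{12}$$
Since $\operatorname{div}B=0$, the field is independent of $x_3$ on $Z$.

Let $\psi_1$ be the logarithmic potential of $(B_3-b)\mathbf 1_{|\zeta|<r}$, normalized so that $\Delta\psi_1=B_3-b$ in the disc and $\psi_1(0)=0$. Since $\int_{|\zeta'|<r}|\zeta-\zeta'|^{-1}d^2\zeta'\le2\pi r$, we have $|\nabla\psi_1|\le rbd^2/8$. Thus $|\psi_1|\le r^2bd^2/8$ in the disc.

Put $\psi=b|\zeta|^2/4+\psi_1$, so that $\Delta\psi=B_3$. After a gauge transformation, $a=(-\partial_2\psi,\partial_1\psi,0)$ on $Z$. Put $t=\mu/h$ and $\Lambda=tbr^2$, and consider the spinors
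$$u=p(\zeta)\,e^{-t\psi}\binom10,\qquad p\text{ a polynomial of degree at most }\alpha^2\Lambda/2 .$$
They satisfy $D_\perp u=0$, because $\Pi_1+i\Pi_2=-ih\,e^{-t\psi}(\partial_1+i\partial_2)e^{t\psi}$. We claim that
$$\int_{(1-d)r<|\zeta|<r}|u|^2\le2\int_{|\zeta|<(1-d)r}|u|^2 . \tag{13}$$

First replace $\psi_1$ by $0$ and take $p=\zeta^j$. With $s=|\zeta|/r$, the density $|u|^2$ is proportional to $w(s)=s^{2j}e^{-\Lambda s^2/2}$. Since $2j\le\alpha^2\Lambda$, we have $(\log w)'\le-\Lambda(s-\alpha)$ for $s\ge\alpha$. Therefore
$$(s+d)\,w(s+d)\le2e^{-\Lambda d^2/2}\,s\,w(s)\qquad(s\ge\alpha).$$
Integrating over $\alpha<s<1-d$ gives (13) with the smaller constant $2e^{-\Lambda d^2/2}$. This extends to all our polynomials, because monomials are orthogonal on circles. Restoring $\psi_1$ costs at most a factor $e^{4t\sup|\psi_1|}\le e^{\Lambda d^2/2}$. This proves (13).

Fix a real $\chi\in C_c^\infty(\{|\zeta|<r\})$ equal to $1$ for $|\zeta|\le(1-d)r$. By (13),
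$$\|D_\perp(\chi u)\|^2=h^2\big\||\nabla\chi|\,u\big\|^2\le Ch^2\|\chi u\|^2,$$
with $C$ independent of $h$ and $\mu$.

Take the tensor product of this space of spinors $\chi u$ with the span of the Dirichlet eigenfunctions of $-h^2\partial_3^2$ on $(-r,r)$ with eigenvalue at most $\alpha^2v$. By (11) with $\theta=1$, the Rayleigh quotient of $D^2$ on this space is at most $\alpha^2v+Ch^2$. By (12), $q_V$ is negative definite there for small $h$. The dimension $n_Z$ of this space satisfies
$$\kappa\, n_Z\ge\kappa\,\frac{\alpha^2\mu br^2}{2h}\Big\lfloor\frac{2r\alpha\sqrt v}{\pi h}\Big\rfloor\longrightarrow\alpha^3c_0\,b\sqrt v\,|Z|\ \ge\ \alpha^4I(V,Z).$$

By Vitali's covering theorem, countably many disjoint cylinders of this kind cover almost all of $\{x\in\omega:B(x)\ne0,\ V(x)<0\}$. Their trial spaces have disjoint supports, so their dimensions add. Hence $\liminf\kappa N(V,\omega)\ge\alpha^4I(V,\omega)$. Let $d\to0$. ∎

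## Appendix. Unbounded fields in [BEL, Theorem 6]

Nothing above depends on this appendix. Let $a$ be defined on $\mathbb R^3$, with continuous field $B=(0,0,B_3(x_1,x_2))$. Let $S(x,l)$ be the planar square with centre $x$ and side $l$. For $p>1$, Shen's effective field is $b_p[B]=l_p^{-2}$, where
$$l_p(x)=\sup\{l>0:\ l^{2-2/p}\|B\|_{L^p(S(x,l))}\le1\}.$$
Theorem 6 of [BEL] assumes
$$W_-\in L^\infty\cap L^2(\Omega),\qquad b_p[B]\,W_-\in L^1(\Omega). \tag{14}$$
It asserts (1) for $W+\lambda$, uniformly in $\mu\ge0$, when $\lambda>0$ and $\gamma\ge0$, and also when $\lambda=0$ and $\gamma>1/2$.

Shen's inequality [Sh], after scaling, says that for $\nu>1/2$ and $U\ge0$,
$$h^3M_\nu(-U,\mathbb R^3)\le C_{\nu,p}\int\Big(U^{\nu+3/2}+h^2\,b_p[\mu B/h]\,U^{\nu+1/2}\Big)dx. \tag{15}$$
The estimate used in [BEL] has $\mu h\,b_p[B]$ in place of $h^2b_p[\mu B/h]$. But $b_p$ is not homogeneous in $B$.

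**Counterexample.** Let $\Omega=\mathbb R^3$ and $p=2$, and let $B_3\in L^2(\mathbb R^2)$ be continuous and unbounded. Then $b_2[tB]\le t^2\|B_3\|_{L^2}^2$. Choose disjoint discs $\Delta_n$ on which $|B|\ge n$, and intervals $I_n$ with $|\Delta_n\times I_n|=n^{-2}$. Let $W=-2$ on $\bigcup_n\Delta_n\times I_n$ and $W=0$ elsewhere.

Then (14) holds, and $M_\gamma(W+1,\mathbb R^3)$ is finite by (15). However, for every $\mu>0$,
$$\int m_\gamma(\mu h|B|,W+1)\,dx\ge c_\gamma\,\mu h\sum_n n^{-1}=\infty .$$

The following additional hypothesis supplies the scaling that [BEL] uses.

**Proposition 3.** *Suppose that (14) holds, that $W\in L^{3/2}_{\rm loc}(\Omega)$, and that $|B|\le C\,b_p[B]$. Then the conclusions of [BEL, Theorem 6] hold.*

*Proof.* Put $l=l_p(x)$. If $y\in S(x,l/2)$, then $S(y,l/2)\subset S(x,l)$, so $l_p(y)\ge l/2$. Thus $|B|\le Cl^{-2}$ on $S(x,l/2)$. Testing the definition with a square of side $c\,l(1+t)^{-1/2}$, for a small constant $c$, gives
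$$b_p[tB]\le C(1+t)\,b_p[B]\qquad(t\ge0).$$

Put $\Phi=W_-^2+b_p[B]W_-\in L^1(\Omega)$. Apply (15) to $U=W_-\mathbf 1_G$, and use (2). For $h\le1$, $s>0$, $\nu>1/2$ and open $G\subset\Omega$, we obtain
$$\kappa N(W+s,G)\le Cs^{-\nu}\int_G\Phi,\qquad \frac{m_0(\beta|B|,W+s)}{1+\beta}\le Cs^{-1/2}\Phi .$$
Both left sides vanish for $s>\|W_-\|_\infty$.

Step 1 is local and remains valid. In Step 2, applied to $W+\lambda$ with $\lambda>0$, these two bounds replace (C) and (9); take $s\le\lambda/2$ in (10). They also supply the majorant in Step 3, with $1/2<\nu<\gamma$ when $\lambda=0$. ∎
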